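\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\title[Bounded separation of singularities]
{A complete description of bounded separation pairs in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Dy}{\mathcal D}
\newcommand{\Ca}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}
\begin{abstract}
Let $S_1,S_2$ be arbitrary disjoint relatively closed subsets of the upper
half-plane. We find a necessary and sufficient condition for every bounded
function analytic off $S_1\cup S_2$ to be the sum of a bounded function analytic
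off $S_1$ and a bounded function analytic off $S_2$. It consists of a Wiener
type condition and a Carleson type condition, both expressed through analytic
capacity. For connected sets it is purely geometric. The problem is also solved
in the plane and in all finitely connected domains.
\end{abstract}
\maketitle

\section*{Introduction}
Consider an open set $O\subset\C$, relatively closed sets $S_1,S_2\subset O$,
and their union $S$. By the Poincar\'e--Aronszajn theorem \cite{Ar}, every
function $f$ analytic in $O\setminus S$ has a splitting
\begin{equation}\label{split}
f=f_1+f_2\quad\text{in }O\setminus S,\qquad f_j\text{ analytic in }
O\setminus S_j .
\end{equation}
A bounded $f$ need not have a bounded splitting. We use the terminology of
\cite{HNO}.

\begin{definition}
$(S_1,S_2)$ is a bounded separation pair (bs-pair) in $O$ if each
$f\in H^\infty(O\setminus S)$ has a splitting \eqref{split} with
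$f_j\in H^\infty(O\setminus S_j)$.
\end{definition}

For a bs-pair, the open mapping theorem and a normal families argument give a
least number $b=b(S_1,S_2)$ such that one can always have
$\|f_j\|_\infty\le b\|f\|_\infty$, $j=1,2$. For other pairs we put $b=\infty$.

After an early result of Polyakov \cite{Po}, bs-pairs were studied by Havin and
Nersessian \cite{HN} and by Havin \cite{Ha}. The closest predecessor of the
present article, and the source of the strongest results known to us, is the
paper \cite{HNO} of Havin, Nersessian and Ortega-Cerd\`a. They work in the upper
half-plane $\C^+$ and prove the following.
\begin{itemize}
\item[(A)] Two bounded sets form a bs-pair if they are separated by a cut-off
function $\chi$ such that $|\nabla\chi|\Im z$ is bounded and $|\nabla\chi|\,dA$
is a Carleson measure. This is so if they lie on different sides of a corridor
$g(x)\le y\le(1+\mu)g(x)$ with $g$ Lipschitz \cite[\S\S1.2--1.3]{HNO}.
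\item[(B)] Two $C^{1+\varepsilon}$-arcs issuing from the origin form a bs-pair
exactly when the hyperbolic distance between them is positive
\cite[\S3.1]{HNO}.
\item[(C)] Certain chains of discs form bs-pairs although the hyperbolic
distance between them is zero \cite[\S3.3]{HNO}. The authors point out that
disconnected sets seem to call for new results.
\end{itemize}
These techniques were later applied to algebras of analytic functions in
\cite{DEY}. The analogous problem for Bergman spaces is treated in \cite{HO}.

Our aim is to describe \emph{all} disjoint bs-pairs in $\C^+$. Nothing is
assumed about the smoothness, connectedness or boundedness of the sets, or about
the way their closures meet. Removable sets are invisible in this problem, so
the answer has to involve the analytic capacity $\gamma$. Recall that for a
compact $K$
\[
\gamma(K)=\sup\{|g'(\infty)|:\ g\in H^\infty(\C\setminus K),\ |g|\le1,\
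g(\infty)=0\},\qquad g'(\infty)=\lim_{z\to\infty}zg(z).
\]
For other sets one takes the supremum over compact subsets. The open disc
$B(z,r)$ has capacity $r$.

The criterion counts how many times, as the scale decreases, both sets make
themselves felt. A \emph{block} is a finite set of consecutive integers.

\begin{definition}
Let $\alpha_1,\alpha_2$ be non-negative sequences indexed by the same interval
of integers. Their alternation number $\alt(\alpha_1,\alpha_2)$ is the supremum
of all $n\ge0$ for which there are $n$ disjoint blocks $P$ with
\[
\sum_{k\in P}\alpha_1(k)\ge1\quad\text{and}\quad\sum_{k\in P}\alpha_2(k)\ge1 .
\]
\end{definition}

We use this notion twice. At an interior point $z\in O$ put
\[
\theta_j(z,k)=2^k\gamma\bigl(S_j\cap B(z,2^{-k})\bigr),\qquad
k\in\mathbb Z,\quad 2^{-k}<\dist(z,\C\setminus O),
\]
\begin{equation}\label{defN}
N(z)=\alt\bigl(\theta_1(z,\cdot),\theta_2(z,\cdot)\bigr),\qquad
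N=\sup_{z\in O}N(z).
\end{equation}
Now let $O=\C^+$, and let $\Dy$ be the family of half-open dyadic intervals of
$\R$. For $J\in\Dy$ with midpoint $x_J$ put
\[
z_J=x_J+\tfrac32i|J|,\qquad B_J=B(z_J,|J|),\qquad
\alpha_j(J)=\gamma(S_j\cap B_J)/|J| .
\]
For $x\in I\in\Dy$ let $I=J_0\supset J_1\supset\dots$ be the dyadic subintervals
of $I$ containing $x$, and put
\begin{equation}\label{defM}
M_I(x)=\alt\bigl((\alpha_1(J_k))_{k\ge0},(\alpha_2(J_k))_{k\ge0}\bigr),\qquad
M=\sup_{I\in\Dy}\frac1{|I|}\int_IM_I(x)\,dx .
\end{equation}
All the numbers $\theta_j,\alpha_j$ lie in $[0,1]$. Our main result
(Theorem~\ref{main}) is this:

\medskip
\emph{Disjoint relatively closed sets $S_1,S_2\subset\C^+$ form a bs-pair in
$\C^+$ if and only if $N<\infty$ and $M<\infty$. In that case the splitting can
be performed by a bounded linear operator.}
\medskip

For connected sets, and more generally for the ``thick'' sets of
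section~\ref{s:thick}, capacity drops out, and the existence of a cut-off
function as in (A) turns out to be \emph{necessary} (Theorem~\ref{thick}).
Statement (B) remains true for any two non-degenerate connected sets, provided
length on one of them is a Carleson measure; without this proviso it fails. For
symmetric pairs such as those in (C) we get an exact Wiener type test.

The article has three parts. In \S\ref{p1} we prove sufficiency. The main new
step is a local estimate (Theorem~\ref{local}), obtained by following a chain of
shrinking discs and losing at each scale only a factor $1+C\theta_j$, where we
are free to choose $j$. The local pieces are then assembled by means of a
$\dbar$-problem, as in \cite{HNO}. In \S\ref{p2} we prove necessity, by
constructing functions which split badly when $N$ or $M$ is large. In \S\ref{p3}
we combine the two halves, derive the geometric consequences, and pass to other
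domains.

Several tools are classical. We use Vitushkin's localization operator and Jones'
solution of the $\dbar$-problem \cite{Jo}. The test functions of
section~\ref{s:N} are modelled on those in Melnikov's criterion for peak points
(see \cite[Ch.~VIII]{Gam}). Stopping times and truncation by outer functions are
familiar from the theory of $H^\infty$ \cite{Gar}. Conditions akin to (A) occur
in the study of the maximal ideal space of $H^\infty$: see \cite{Bi}, and
\cite{Br} for a Cousin type lemma in that setting.

The letters $C,c$ denote positive absolute constants, and $dA$ is area measure.

\section{Sufficient conditions for bounded separation}\label{p1}

\subsection{Localization}\label{s:loc}
Functions from $H^\infty(O\setminus S)$ are extended by zero to $S$, and $\dbar$
is understood in the sense of distributions. For a compactly supported
distribution $\tau$ put $\Ca\tau=\frac1{\pi z}*\tau$, so that
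$\dbar\Ca\tau=\tau$. If $v\in L^\infty$ vanishes off a disc of radius $r$, then
\begin{equation}\label{cauchy}
\|\Ca v\|_\infty\le2r\|v\|_\infty .
\end{equation}
If $K$ is compact, $g\in H^\infty(\C\setminus K)$ and $g(\infty)=0$, then
\begin{equation}\label{decay}
|g(z)|\le2\|g\|_\infty\gamma(K)/\dist(z,K).
\end{equation}
Indeed, the function $\zeta\mapsto(g(\zeta)-g(z))/(\zeta-z)$ is bounded by
$2\|g\|_\infty/\dist(z,K)$, and its derivative at infinity is $-g(z)$.

Denote by $d_u(w,r)$ the distance in $L^\infty(B(w,r))$ from $u$ to
$H^\infty(B(w,r))$. We need Vitushkin's estimate in the following form.

\begin{lemma}\label{vit}
Let $u\in L^\infty(B(w,r))$, $\supp\dbar u\subset E$, and
$\psi\in C_0^\infty(B(w,r))$. Then
\begin{align*}
\|\Ca(\psi\dbar u)\|_\infty&\le Cr\|\nabla\psi\|_\infty\,d_u(w,r),\\
|\langle\dbar u,\psi\rangle|&\le
Cr\|\nabla\psi\|_\infty\,d_u(w,r)\,\gamma(E\cap\supp\psi).
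\end{align*}
\end{lemma}
\begin{proof}
For any $h\in H^\infty(B(w,r))$ we have
$\Ca(\psi\dbar u)=\psi(u-h)-\Ca((u-h)\dbar\psi)$, and \eqref{cauchy} gives the
first inequality. The function $\Ca(\psi\dbar u)$ is analytic off a compact
subset of $E\cap\supp\psi$. It vanishes at infinity and has derivative
$\langle\dbar u,\psi\rangle/\pi$ there. This gives the second inequality.
\end{proof}

Choose a bounded number of points $w_i\in B(w,r)$ and functions
$\psi_i\in C_0^\infty(B(w_i,r/2))$ with $|\nabla\psi_i|\le C/r$ and
$\sum\psi_i=1$ on $B(w,r)$. If $u\in L^\infty(B(w,3r/2))$, then
$u-\sum\Ca(\psi_i\dbar u)$ is analytic in $B(w,r)$. Hence
\begin{equation}\label{glue}
d_u(w,r)\le C\sup_{w'\in B(w,r)}d_u(w',r/2).
\end{equation}

\subsection{A local estimate}\label{s:local}
Inequality \eqref{glue} loses a constant factor at every scale. We replace $d_u$
by a seminorm for which the loss is governed by capacity. Fix a radial function
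$\kappa\in C_0^\infty(B(0,1))$ with integral one. Put
$\kappa_r=r^{-2}\kappa(\cdot/r)$, $A_ru=\kappa_r*u$, and
\[
Y_u(w,r)=\|u-A_ru\|_{L^\infty(B(w,r))}+2r\|\dbar A_ru\|_{L^\infty(B(w,r))} .
\]
This is a seminorm on $L^\infty(B(w,2r))$ which vanishes on analytic functions.
Moreover,
\begin{equation}\label{dY}
d_u(w,r)\le Y_u(w,r)\le C_0\|u\|_{L^\infty(B(w,2r))}
\end{equation}
with an absolute $C_0$. The first inequality follows from \eqref{cauchy}, since
$A_ru-\Ca(\one_{B(w,r)}\dbar A_ru)$ is analytic in $B(w,r)$.

\begin{lemma}\label{step}
If $u\in L^\infty(B(w,3r))$ and $\supp\dbar u\subset E$, then
\[
Y_u(w,r)\le(1+Ct)\sup_{w'\in B(w,2r)}Y_u(w',r/2),\qquad
t=\frac{\gamma(E\cap B(w,2r))}{2r}.
\]
\end{lemma}
\begin{proof}
Call the supremum $Y^*$. Clearly $|u-A_{r/2}u|\le Y^*$ a.e.\ in $B(w,r)$. Let
$z\in B(w,r)$. By \eqref{glue} and \eqref{dY}, $d_u(z,r)\le CY^*$.

Since $\kappa$ is radial, the function $\Psi=\Ca(\kappa_{1/2}-\kappa_1)$ belongs
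to $C_0^\infty(B(0,1))$. For $\Psi_r=r^{-1}\Psi(\cdot/r)$ we have
$\dbar\Psi_r=\kappa_{r/2}-\kappa_r$. Thus
\[
A_{r/2}u(z)-A_ru(z)=-\langle\dbar u,\Psi_r(\cdot-z)\rangle,\qquad
r\,\dbar A_ru(z)=\langle\dbar u,r\kappa_r(\cdot-z)\rangle .
\]
Both test functions are supported in $B(z,r)\subset B(w,2r)$, and their
gradients do not exceed $Cr^{-2}$. By Lemma~\ref{vit} both expressions are at
most $CtY^*$ in modulus. Adding the estimates we get the lemma.
\end{proof}

\begin{theorem}\label{local}
Let $S_1,S_2$ be disjoint relatively closed subsets of an open set $O$, with
$N<\infty$. Suppose $u_1,u_2\in L^\infty_{\rm loc}(O)$,
$\supp\dbar u_j\subset S_j$, and $|u_1+u_2|\le1$ a.e. If $r$ is an integer power
of $2$ and $\dist(w,\C\setminus O)>12r$, then
\[
d_{u_j}(w,r)\le e^{C(N+1)},\qquad j=1,2 .
\]
\end{theorem}
\begin{proof}
Write $Y_j=Y_{u_j}$ and $r_k=2^{-k}r$. Applying \eqref{dY} to $u_1+u_2$ we get
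\begin{equation}\label{switch}
|Y_1-Y_2|\le C_0 .
\end{equation}
We construct points $w_k$ and ``colours'' $\sigma_k\in\{1,2\}$, starting from
$w_0=w$, $\sigma_0=j$. Given $w_k$ and $\sigma_k$, put
\[
t_k=\gamma(S_{\sigma_k}\cap B(w_k,2r_k))/(2r_k)\le1 .
\]
By Lemma~\ref{step} we can choose $w_{k+1}\in B(w_k,2r_k)$ with
\begin{equation}\label{chain}
Y_{\sigma_k}(w_k,r_k)\le
e^{Ct_k}\bigl(Y_{\sigma_k}(w_{k+1},r_{k+1})+2^{-k}\bigr).
\end{equation}
The indices fall into \emph{runs} of constant colour. If the sum of the $t_i$
over the current run, $t_k$ included, is at least $4$, we declare the run
complete and put $\sigma_{k+1}=3-\sigma_k$. Otherwise $\sigma_{k+1}=\sigma_k$.
The sum of the $t_i$ over any run is at most $5$.

The points $w_k$ converge to a point $z$, and $|w_k-z|\le4r_k$. So
$\dist(z,\C\setminus O)>8r$ and $B(w_k,2r_k)\subset B(z,8r_k)$, whence
\[
\gamma(S_{\sigma_k}\cap B(z,8r_k))/(8r_k)\ge t_k/4 .
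\]
Therefore two consecutive complete runs make up a block of the kind counted by
$N(z)$. It follows that there are at most $2N+1$ changes of colour, and
$\sum_kt_k\le5(2N+2)$.

The point $z$ lies outside one of the sets $S_1,S_2$. So for large $p$ one of
the numbers $Y_1(w_p,r_p)$, $Y_2(w_p,r_p)$ is zero, and both are at most $C_0$.
Iterate \eqref{chain} for $k<p$, using \eqref{switch} at each change of colour.
This gives
\[
d_{u_j}(w,r)\le Y_j(w,r)\le e^{5C(2N+2)}\bigl(C_0+2+(2N+1)C_0\bigr).\qedhere
\]
\end{proof}

\subsection{Colouring the half-plane}\label{s:col}
Write $tB_J=B(z_J,t|J|)$. The discs $\frac43B_J$ lie in $\C^+$, have bounded
overlap, and $\Im z\simeq|J|$ on $\frac43B_J$. The squares $J\times[|J|,2|J|]$
cover $\C^+$, and each is relatively compact in $\frac34B_J$. So we can fix
functions
\[
\varphi_J\in C_0^\infty(\tfrac34B_J),\qquad\varphi_J\ge0,\qquad
|\nabla\varphi_J|\le C/|J|,\qquad\sum_{J\in\Dy}\varphi_J=1\text{ in }\C^+.
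\]
For a measurable function $\rho\ge0$ on $\C^+$ put
\[
\|\rho\|_*=\sup_{z\in\C^+}\rho(z)\Im z+
\sup_I\frac1{|I|}\int_{I\times(0,|I|)}\rho\,dA,
\]
where $I$ runs over all bounded intervals. Up to a constant factor, dyadic
intervals suffice.

\begin{lemma}\label{colour}
Let $\alpha_1,\alpha_2:\Dy\to[0,1]$ be any functions for which the number $M$
defined by \eqref{defM} is finite. Then there is $\sigma:\Dy\to\{1,2\}$ such
that the functions
\[
\chi=\sum_{\sigma(J)=2}\varphi_J,\qquad
\rho_0=|\nabla\chi|+\sum_{J\in\Dy}\frac{\alpha_{\sigma(J)}(J)}{|J|}\,
\one_{\frac54B_J}
\]
satisfy $\|\rho_0\|_*\le C(M+1)$.
\end{lemma}
\begin{proof}
Give colour $1$ to all intervals of length $2^p$ and proceed downwards. The two
halves of $J$ inherit its colour $\sigma(J)$, unless the sum of
$\alpha_{\sigma(J)}$ over the current run (that is, over $J$ and its ancestors
since the last change of colour) has reached $1$. In that case they get the
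other colour. Let $\mathcal F$ be the family of intervals whose colour differs
from that of their parent.

Let $x\in I$, $|I|\le2^p$. Two consecutive complete runs in the chain
$x\in J\subset I$ form a block counted by $M_I(x)$. So this chain meets at most
$2M_I(x)+3$ runs. The sum of $\alpha_{\sigma(J)}(J)$ over a run is at most $2$.
Integration in $x$ gives
\begin{equation}\label{pack}
\sum_{J\subset I}\alpha_{\sigma(J)}(J)|J|+
\sum_{L\in\mathcal F,\ L\subsetneq I}|L|\le3(2M+3)|I| .
\end{equation}
Let $p\to\infty$ along a subsequence for which the colour of each interval
stabilizes. We obtain a colouring of $\Dy$ which satisfies \eqref{pack} for all
$I\in\Dy$.

Clearly $\rho_0\le C/\Im z$. For $L\in\Dy$ put
$\chi_L=\sum_{J\subset L}\varphi_J$. If $\nabla\chi_L(x+iy)\ne0$, then
$x+iy\in B_J\cap B_{J'}$ for some $J\subset L$ and $J'\not\subset L$. Hence
$y\le C|L|$, and $x$ is within $Cy$ of an endpoint of $L$. Since
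$|\nabla\chi_L|\le C/y$, we get
\begin{equation}\label{box}
\int_{\C^+}|\nabla\chi_L|\,dA\le C|L| .
\end{equation}
Let $Q=I\times(0,|I|)$, $I\in\Dy$. All $J$ for which $\frac54B_J$ meets $Q$ are
contained in a bounded number of dyadic intervals $I_s$ of length $2|I|$. On $Q$
we have
\[
\chi=\sum_s\Bigl((\sigma(I_s)-1)\chi_{I_s}+
\sum_{L\in\mathcal F,\ L\subsetneq I_s}(-1)^{\sigma(L)}\chi_L\Bigr).
\]
Now \eqref{pack} and \eqref{box} give $\int_Q\rho_0\,dA\le C(M+1)|I|$.
\end{proof}

\subsection{A linear solution of the $\dbar$-problem}
The next lemma is known. Bounded solvability follows from Berndtsson's work
\cite{Be}, and the formula is that of Jones \cite{Jo} in the form given in
\cite[\S1.5]{HNO}, where the adaptation is credited to Seip. We recall the
argument, with a fixed majorant in the exponent so as to have linearity.

\begin{lemma}\label{jones}
If $\|\rho_0\|_*<\infty$, there is a linear map $\rho\mapsto u$ from
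$\rho_0L^\infty(\C^+)$ to $L^\infty(\C^+)$ such that $\dbar u=\rho$, and
$\|u\|_\infty\le C\|\rho_0\|_*$ whenever $|\rho|\le\rho_0$.
\end{lemma}
\begin{proof}
We may assume $\|\rho_0\|_*=1$. Put
$u(z)=\int_{\C^+}\mathcal K(z,\zeta)\rho(\zeta)\,dA(\zeta)$, where
\[
\mathcal K(z,\zeta)=\frac{2i\Im\zeta}{\pi(z-\zeta)(z-\bar\zeta)}
\exp\int_{0<\Im w\le\Im\zeta}
\Bigl(\frac i{\zeta-\bar w}-\frac i{z-\bar w}\Bigr)\rho_0(w)\,dA(w).
\]
By the Carleson condition the inner integral converges, and
$\int\Im\zeta\,|\zeta-\bar w|^{-2}\rho_0(w)\,dA(w)\le C$. So, for fixed $z$, the
real part of the exponent is at most $C-s(\Im\zeta)$, where
\[
s(t)=\int_{0<\Im w\le t}\frac{\Im w}{|z-\bar w|^2}\,\rho_0(w)\,dA(w).
\]
The disc $|\zeta-z|<\frac12\Im z$ contributes at most $C$ to
$\int|\mathcal K(z,\zeta)|\rho_0(\zeta)\,dA(\zeta)$, because
$\rho_0(\zeta)\le1/\Im\zeta$. Off this disc $|z-\zeta|\ge|z-\bar\zeta|/5$, and
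the contribution is at most $C\int_0^\infty e^{-s(t)}\,ds(t)\le C$. Finally
$\dbar_z\mathcal K(z,\zeta)=\delta_\zeta$, so $\dbar u=\rho$ by Fubini's
theorem.
\end{proof}

\subsection{Construction of the splitting}
\begin{theorem}\label{suff}
Let $S_1,S_2\subset\C^+$ be disjoint and relatively closed, with $N,M<\infty$.
Then there is a linear operator $f\mapsto(f_1,f_2)$ on
$H^\infty(\C^+\setminus S)$ satisfying \eqref{split} and
\[
\|f_j\|_\infty\le e^{C(N+1)}(M+1)\|f\|_\infty .
\]
\end{theorem}
\begin{proof}
Let $\|f\|_\infty\le1$. The letter $T$ will stand for quantities of the form
$e^{C(N+1)}$. Take $\eta\in C^\infty(\C^+)$ equal to $1$ near $S_1$ and to $0$
near $S_2$. Put $\tau_1=\eta\dbar f$ and $\tau_2=(1-\eta)\dbar f$, so that
$\supp\tau_j\subset S_j$. It is enough to find a bounded $f_1$ with
$\dbar f_1=\tau_1$. Indeed, $f_2=f-f_1$ then satisfies $\dbar f_2=\tau_2$, and
$f_j$ is analytic off $S_j$ by Weyl's lemma.

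The function $f\dbar\eta$ is smooth, so it equals $\dbar v$ for some
$v\in C^\infty(\C^+)$. Theorem~\ref{local} applies to $u_1=\eta f-v$ and
$u_2=f-u_1$, for which $\dbar u_j=\tau_j$. Take $\sigma,\chi,\rho_0$ from
Lemma~\ref{colour} and put
\[
v_J=\Ca(\varphi_J\tau_{\sigma(J)}).
\]
Write $\varphi_J$ as a sum of a bounded number of test functions with gradients
at most $C/|J|$, each supported in a disc of radius $|J|/32$ centred in $B_J$.
Lemma~\ref{vit} and Theorem~\ref{local} give $\|v_J\|_\infty\le T$. Since $v_J$
is analytic off a compact subset of $S_{\sigma(J)}\cap\frac34B_J$, estimate
\eqref{decay} shows that
\begin{equation}\label{vJ}
|v_J|\le T\alpha_{\sigma(J)}(J)\quad\text{off }B_J .
\end{equation}

Choose $\psi_J\in C_0^\infty(\frac54B_J)$ with $\psi_J=1$ on $B_J$ and
$|\nabla\psi_J|\le C/|J|$. Let $\epsilon_J=1$ if $\sigma(J)=1$, and
$\epsilon_J=-1$ if $\sigma(J)=2$. Put
\[
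U=\chi f+\sum_J\epsilon_J\psi_Jv_J .
\]
By bounded overlap, $\|U\|_\infty\le T$. Since
\[
\chi\dbar f+\sum_{\sigma(J)=1}\varphi_J\tau_1-\sum_{\sigma(J)=2}\varphi_J\tau_2
=\tau_1,
\]
we have
\[
\dbar U=\tau_1+\rho,\qquad\rho=f\dbar\chi+\sum_J\epsilon_Jv_J\dbar\psi_J .
\]
By \eqref{vJ}, $|\rho|\le T\rho_0$. Lemma~\ref{jones} provides $u$ with
$\dbar u=\rho$ and $\|u\|_\infty\le T(M+1)$, and we take $f_1=U-u$. As
$\sigma,\chi,\rho_0$ do not depend on $f$, the map $f\mapsto f_1$ is linear.
\end{proof}

\section{Negative results}\label{p2}
We now show that a pair with $N=\infty$ or $M=\infty$ is never a bs-pair. In
both cases we place charges of opposite signs on $S_1$ and $S_2$. They cancel
within each block, while the charge on $S_1$ alone accumulates from block to
block.

\subsection{Two preliminary lemmas}
\begin{lemma}\label{sub}
Let $(S_1,S_2)$ be a bs-pair in $O$ with constant $b$, and let $S_1\cap S_2$ be
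finite. If $K_j\subset S_j$ are relatively closed, then $b(K_1,K_2)\le b+1$.
Moreover, for any $F_j\in H^\infty(O\setminus K_j)$ there is $H\in H^\infty(O)$
such that
\[
|F_1+H|\le(b+1)\sup_{O\setminus(K_1\cup K_2)}|F_1+F_2|\quad\text{in }
O\setminus K_1 .
\]
\end{lemma}
\begin{proof}
Let $F\in H^\infty(O\setminus(K_1\cup K_2))$. Write $F=f_1+f_2$ in
$O\setminus S$, with $\|f_j\|_\infty\le b\|F\|_\infty$. The function $F-f_2$
continues $f_1$ to $O\setminus(K_1\cup S_2)$. Finite sets being removable, $f_1$
extends to $O\setminus K_1$, with bound $(b+1)\|F\|_\infty$. The same holds for
$f_2$, and the identity $F=f_1+f_2$ persists. If $F=F_1+F_2$, then $f_1-F_1$ and
$F_2-f_2$ agree off $K_1\cup K_2$, and together they define $H$.
\end{proof}

\begin{lemma}\label{brick}
Let $E$ be bounded and $0\le a\le\gamma(E)$. There are a compact $K\subset E$
and $g\in H^\infty(\C\setminus K)$ with
\[
g(\infty)=0,\qquad g'(\infty)=a,\qquad
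|g(z)|\le\min\{2,\ 2a/\dist(z,K)\}.
\]
\end{lemma}
\begin{proof}
If $a=0$, take $g=0$. Otherwise choose $K$ with $\gamma(K)\ge\gamma(E)/2$ and an
extremal function $g_0$ for $K$, with $g_0'(\infty)=\gamma(K)$. Put
$g=ag_0/\gamma(K)$ and use \eqref{decay}.
\end{proof}

\subsection{Alternation at an interior point}\label{s:N}
\begin{theorem}\label{necN}
Let $S_1,S_2$ be relatively closed subsets of an arbitrary open set $O$, with
finite intersection. Then $N\le C(b+1)$.
\end{theorem}
\begin{proof}
We may assume that $b<\infty$ and $0\in O$, and estimate $N(0)$. Take $n_0\ge1$
disjoint blocks counted by $N(0)$, and let $k_0$ be the least index occurring in
them. Put $r_m=2^{-m}$ and, for $m\ge k_0$,
\[
E_{j,m}=S_j\cap B(0,r_{k_0})\cap\{r_m/2<|\zeta|<2r_m\},\qquad
\beta_j(m)=\gamma(E_{j,m})/(2r_m)\le1 .
\]

First we pass from discs to annuli. Take $\eta\in C_0^\infty(B(0,3/2))$ equal to
$1$ on $B(0,5/4)$, and let $\eta_m=\eta(\cdot/r_m)$. Let $k\ge k_0$. Suppose $g$
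is analytic off a compact subset of $S_j\cap B(0,r_k)$, $|g|\le1$ and
$g(\infty)=0$. Since $\langle\dbar g,\eta_m\rangle=O(r_m)$,
\[
\pi g'(\infty)=\langle\dbar g,\eta_k\rangle
=\sum_{m\ge k}\langle\dbar g,\eta_m-\eta_{m+1}\rangle .
\]
By Lemma~\ref{vit} the $m$-th term is at most $C\gamma(E_{j,m})$ in modulus.
Hence $\theta_j(0,k)\le C\sum_{m\ge k}2^{k-m}\beta_j(m)$, and for every block
$P\subset[k_0,\infty)$
\[
\sum_{k\in P}\theta_j(0,k)\le C_1\sum_{m\in P}\beta_j(m)+C_1 ,
\]
with an absolute integer $C_1$. Merge our blocks, together with the gaps between
them, in consecutive groups of $2C_1$. We get $n=\lfloor n_0/(2C_1)\rfloor$
disjoint blocks, on each of which both $\beta_1$ and $\beta_2$ have sum at least
$1$. Choose $a_j(m)\in[0,\beta_j(m)]$ with sum exactly $1$ on each of these
blocks, and zero elsewhere. Then
\begin{equation}\label{cancel}
\sum_ma_1(m)=n,\qquad\Bigl|\sum_{m\le p}(a_1(m)-a_2(m))\Bigr|\le1
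\quad\text{for all }p .
\end{equation}

Let $g$ be given by Lemma~\ref{brick} for $E=E_{j,m}$ and $a=2r_ma_j(m)$, and
put
\[
g_{j,m}(\zeta)=a_j(m)-\zeta g(\zeta)/(2r_m).
\]
This function vanishes at infinity, and its modulus is at most $3$ for
$|\zeta|\le2r_m$. Using the Schwarz lemma for $|\zeta|\ge2r_m$, we see that in
its whole domain
\begin{equation}\label{gjm}
|g_{j,m}(\zeta)-a_j(m)|\le|\zeta|/r_m,\qquad|g_{j,m}(\zeta)|\le6r_m/|\zeta| .
\end{equation}
The finite sums $F_1=\sum_mg_{1,m}$ and $F_2=-\sum_mg_{2,m}$ are bounded and
analytic off compact sets $K_j\subset S_j\cap\{0<|\zeta|<r_{k_0}\}$. Apply the
first inequality in \eqref{gjm} when $r_m\ge|\zeta|$ and the second one
otherwise. Together with \eqref{cancel} this gives $|F_1+F_2|\le C$. Also
$F_1(0)=n$, and $|F_1|\le12$ on the circle $|\zeta|=r_{k_0}$.

By Lemma~\ref{sub}, $|F_1+H|\le C(b+1)$ in $O\setminus K_1$ for some
$H\in H^\infty(O)$. So $|H|\le C(b+1)$ on the circle $|\zeta|=r_{k_0}$. The
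closed disc it bounds lies in $O$, and therefore $|H(0)|\le C(b+1)$. Thus
$n=F_1(0)\le C(b+1)$.
\end{proof}

\subsection{A square function}
For a function $h$ on the closed half-plane put
\[
\omega_J(h)=\sup_{\frac54B_J}|h-h(z_J)|,\qquad h_J=\frac1{|J|}\int_Jh\,dx .
\]
By $\|\cdot\|_2$ we mean the norm of $L^2(\R)$. The following estimate is of a
well-known type.

\begin{lemma}\label{square}
If $h\in H^2(\C^+)$ is analytic near $\R$, then
\[
\sum_{J\in\Dy}|J|\bigl(\omega_J(h)+|h(z_J)-h_J|\bigr)^2\le C\|h\|_2^2 .
\]
\end{lemma}
\begin{proof}
We use the Littlewood--Paley identity
$\int_{\C^+}|h'|^2y\,dA=\frac14\|h\|_2^2$. Since
$\omega_J(h)^2\le C\int_{\frac43B_J}|h'|^2dA$, it gives
$\sum|J|\omega_J(h)^2\le C\|h\|_2^2$.

Let $p,q$ be the endpoints of $J$, and $\ell=\frac32|J|$. Apply Cauchy's theorem
to the rectangle $J\times(0,\ell)$ and integrate by parts on its vertical sides.
We get
\[
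|J|\,|h_J-h(z_J)|\le4|J|\omega_J(h)+R_{J,p}+R_{J,q},\qquad
R_{J,p}=\int_0^\ell y|h'(p+iy)|\,dy .
\]
By the Cauchy--Schwarz inequality and the mean value inequality on the discs
$B(p+iy,y/2)$,
\[
R_{J,p}^2\le2\ell^{1/2}\int_0^\ell y^{5/2}|h'(p+iy)|^2dy\le
C|J|^{1/2}\int_{|x-p|\le y\le3|J|}y^{3/2}|h'|^2\,dA .
\]
For intervals of one length the last regions have bounded overlap. Hence
\[
\sum_J\frac{R_{J,p}^2+R_{J,q}^2}{|J|}\le
C\int_{\C^+}y^{3/2}|h'|^2\sum_{2^k\ge y/3}2^{-k/2}\,dA\le C\|h\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Alternation at the boundary}\label{s:M}
\begin{theorem}\label{necM}
If $S_1,S_2\subset\C^+$ are disjoint and relatively closed, then
$M\le C(b+1)^2$.
\end{theorem}

We assume $b<\infty$ and divide the proof into five steps.

\subsubsection{Reduction}
The number $M_I(x)$ can be computed greedily. Descend from $I$, close a block as
soon as the sums of $\alpha_1$ and $\alpha_2$ over it have both reached $1$, and
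open a new block at the next interval. By induction, the $n$-th greedy block ends
no later than the $n$-th block of any competing family. So exactly $M_I(x)$
blocks get closed. Whether a block closes at $J$ depends only on $J$ and its
ancestors.

We shall prove that, for $I\in\Dy$ and $n\ge1$,
\begin{equation}\label{half}
|\{x\in I:\ M_I(x)\ge n\}|>|I|/2\quad\Longrightarrow\quad n\le C(b+1)^2 .
\end{equation}
This suffices. Indeed, let $n$ be the least integer exceeding the bound in
\eqref{half}. If $J'$ is a half of an interval at which the $n$-th block closes,
then $M_I=n+M_{J'}$ on $J'$. By induction $|\{M_I\ge pn\}|\le2^{-p}|I|$ for all
$p$ and $I$. Hence $M\le2n$.

\subsubsection{The test function}
Assume the hypothesis of \eqref{half}. After an affine change of variable,
$I=[0,1)$. Fix $d$ so large that, for $x$ in a set of measure greater than
$1/2$, the $n$-th block closes at an interval of length at least $2^{-d}$. If
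$J\subset I$, $|J|\ge2^{-d}$, and fewer than $n$ blocks have closed strictly
above $J$, define recursively
\[
a_j(J)=\min\Bigl\{\alpha_j(J),\ 1-\sum_{J'}a_j(J')\Bigr\},
\]
where $J'$ runs over the strict ancestors of $J$ in the current block. For all
other $J$ put $a_j(J)=0$. Let $a=a_1-a_2$. Within a block the partial sums of
$a_j$ stay in $[0,1]$, and both have reached $1$ before the next block
contributes. Therefore, for all $x$ and $\ell>0$,
\begin{equation}\label{aJ}
\Bigl|\sum_{J\ni x,\ |J|\ge\ell}a(J)\Bigr|\le1,\qquad
\sum_{J\ni x}a_j(J)\le n,\qquad
\Sigma:=\sum_Ja_1(J)|J|\ge\frac n2 .
\end{equation}
Let $g_{j,J}$ be given by Lemma~\ref{brick} for the set $S_j\cap B_J$ and the
number $a_j(J)|J|$. Put
\[
F_1=\sum_Jg_{1,J},\qquad F_2=-\sum_Jg_{2,J},\qquad F=F_1+F_2 .
\]
The sums are finite. So $F_j$ is bounded and analytic off a compact set
$K_j\subset S_j$, and it vanishes at infinity.

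On the positively oriented circle $\Gamma_J=\partial(\frac54B_J)$ we have
$|g_{j,J}|\le8a_j(J)$. Hence, for any continuous $h$ and any $t\in\C$,
\begin{equation}\label{res}
\Bigl|\frac1{2\pi i}\int_{\Gamma_J}g_{j,J}h\,d\zeta-a_j(J)|J|\,t\Bigr|
\le10\,a_j(J)|J|\max_{\Gamma_J}|h-t| .
\end{equation}
If $h\in H^2(\C^+)$, the integral over $\Gamma_J$ equals the integral over $\R$.

\subsubsection{The size of $F$ on the line}
The function $h(\zeta)=\overline{F(\bar\zeta)}$ belongs to
$H^2\cap H^\infty(\C^+)$ and is analytic near $\R$. Use \eqref{res} with
$t=h_J$:
\[
\frac{\|F\|_2^2}{2\pi}\le\Bigl|\int_\R h\sum_Ja(J)\one_J\,dx\Bigr|
+10\sum_J(a_1(J)+a_2(J))\,|J|\bigl(\omega_J(h)+|h(z_J)-h_J|\bigr).
\]
By \eqref{aJ} the first term is at most $\|h\|_2$, and
$\sum(a_1(J)+a_2(J))^2|J|\le4n$. Since $\|h\|_2=\|F\|_2$, the Cauchy--Schwarz
inequality and Lemma~\ref{square} give
\begin{equation}\label{L2}
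\|F\|_2\le C\sqrt n .
\end{equation}

\subsubsection{The size of $F$ in the half-plane}
We claim that
\begin{equation}\label{refl}
|F(z)-F(\bar z)|\le C,\qquad z\in\C^+\setminus(K_1\cup K_2).
\end{equation}
Let $y=\Im z$. Take a smooth $\eta$ equal to $0$ on $B(z,y/4)$ and to $1$ off
$B(z,y/2)$, with $|\nabla\eta|\le C/y$, and put
\[
\Phi(\zeta)=\eta(\zeta)\Bigl(\frac1{z-\zeta}-\frac1{\bar z-\zeta}\Bigr).
\]
In the closed half-plane $|\Phi|\le Cy|\zeta-\bar z|^{-2}$ and
$|\nabla\Phi|\le Cy|\zeta-\bar z|^{-3}$. On each disc $\frac54B_J$ the values of
$|\zeta-\bar z|$ are comparable. Thus
\begin{equation}\label{Phi}
\int_\R|\Phi|\,dx\le C,\qquad
\sum_J|J|\omega_J(\Phi)\le C\int_{\C^+}\frac{y\,dA(\zeta)}{|\zeta-\bar z|^3}
\le C .
\end{equation}
If $\frac54B_J$ misses $B(z,y/2)$, Cauchy's formula gives
$g_{j,J}(z)-g_{j,J}(\bar z)=\frac1{2\pi i}\int_{\Gamma_J}g_{j,J}\Phi\,d\zeta$.
The number of remaining intervals is bounded, and for them we use
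$|g_{j,J}|\le2$ and $|J||\Phi(z_J)|\le C$. By \eqref{res} and \eqref{Phi},
\[
|F(z)-F(\bar z)|\le C+\Bigl|\sum_Ja(J)|J|\Phi(z_J)\Bigr|
\le C+\int_0^1\Bigl|\sum_{J\ni x}a(J)\Phi(z_J)\Bigr|\,dx .
\]
If $J'$ is a half of $J$, then $z_{J'}\in B_J$. Also $z_J\to x$ as $J$ shrinks
to $x$. Summation by parts and the first inequality in \eqref{aJ} therefore bound
the integrand by $|\Phi(x)|+\sum_{J\ni x}\omega_J(\Phi)$. Now \eqref{refl}
follows from \eqref{Phi}.

\subsubsection{Truncation by an outer function}
Let $\lambda=A\sqrt n$, where the absolute constant $A$ will be chosen below.
Put $v=\log^+(|F|/\lambda)$ on $\R$. By \eqref{L2},
$\|v\|_2\le\|F\|_2/\lambda\le C/A$. Let $V\in H^2(\C^+)$ have real part $v$ on
$\R$, and put $G=e^{-V}$. Then $\Re V\ge0$, so $|G|\le1$ and $|1-G|\le|V|$. The
bounded analytic function $G(z)\overline{F(\bar z)}$ has modulus at most
$\lambda$ a.e.\ on $\R$, and hence in $\C^+$. By \eqref{refl},
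$|GF|\le\lambda+C$ in $\C^+\setminus(K_1\cup K_2)$. Lemma~\ref{sub}, applied to
$GF_1$ and $GF_2$, gives $H\in H^\infty(\C^+)$ with
\[
|GF_1+H|\le(b+1)(\lambda+C)\quad\text{a.e.\ on }\R .
\]
Let $W(\zeta)=(1-i\zeta/1000)^{-2}$. Since $W\in H^1(\C^+)$, we have
$\int_\R HW\,dx=0$, and so
\begin{equation}\label{upper}
\Bigl|\frac1{2\pi i}\int_\R F_1GW\,dx\Bigr|\le C(b+1)(\lambda+C).
\end{equation}

On the other hand, $|W|\le1$ and $|W-1|\le1/100$ on $\Gamma_J$ for all
$J\subset I$. So $|GW-1|\le|V|+1/100$ there. The function
$V^*(x)=\sup_{J\ni x}\max_{\Gamma_J}|V|$ is dominated by a non-tangential
maximal function of $V$ of fixed aperture. Thus
$\|V^*\|_2\le C\|v\|_2\le C/A$. By \eqref{res} with $h=GW$, $t=1$, and by
\eqref{aJ},
\[
\Bigl|\frac1{2\pi i}\int_\R F_1GW\,dx-\Sigma\Bigr|\le
\frac\Sigma{10}+10\int_0^1V^*(x)\sum_{J\ni x}a_1(J)\,dx\le
\frac\Sigma{10}+\frac{Cn}A .
\]
Since $\Sigma\ge n/2$, we can fix $A$ so that the left side of \eqref{upper} is
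at least $n/4$. Then $n\le C(b+1)\sqrt n$. This proves \eqref{half} and
Theorem~\ref{necM}.\qed

\section{Concluding remarks}\label{p3}

\subsection{The description of all disjoint bs-pairs in $\C^+$}
Theorems~\ref{suff}, \ref{necN} and \ref{necM} together give our main result.

\begin{theorem}\label{main}
Let $S_1,S_2$ be disjoint relatively closed subsets of $\C^+$, and let $N,M$ be
defined by \eqref{defN} and \eqref{defM}. The following are equivalent:
\begin{itemize}
\item[(a)] $(S_1,S_2)$ is a bs-pair in $\C^+$;
\item[(b)] $N<\infty$ and $M<\infty$;
\item[(c)] there is a bounded linear operator $f\mapsto(f_1,f_2)$ from
$H^\infty(\C^+\setminus S)$ to
$H^\infty(\C^+\setminus S_1)\times H^\infty(\C^+\setminus S_2)$ satisfying
\eqref{split}.
\end{itemize}
Moreover, $c\,(N+\sqrt M)\le b(S_1,S_2)+1\le e^{C(N+1)}(M+1)$.
\end{theorem}

Only the order of magnitude of the capacities matters here. Merging blocks in
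groups of $L$, we see that
\begin{equation}\label{merge}
\alt(\alpha_1',\alpha_2')\le L\bigl(\alt(\alpha_1,\alpha_2)+1\bigr)
\quad\text{if }\alpha_j'\le L\alpha_j,\ L\in\mathbb N .
\end{equation}
By Tolsa's theorem \cite{To}, $\gamma(K)$ is comparable to the supremum of
$\mu(K)$ over positive measures $\mu$ on $K$ such that $\mu(B(z,r))\le r$ for
all discs and $\iiint R^{-2}\,d\mu\,d\mu\,d\mu\le\mu(K)$, where $R$ is the
circumradius of three points. So (b) can be stated in metric terms alone.

\subsection{Connected sets and thick sets}\label{s:thick}
Call a relatively closed set $E\subset\C^+$ \emph{thick} if there is $\delta>0$
such that
\[
\gamma(E\cap B(z,r))\ge\delta r\qquad(z\in E,\ 0<r\le\tfrac12\Im z).
\]
A continuum of diameter $d$ has capacity at least $d/4$. Hence $E$ is thick
whenever the hyperbolic diameters of its components are bounded away from zero.
In particular, every connected $E$ with more than one point is thick.

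Put $\alpha_j^0(J)=1$ if $S_j$ meets $\frac34B_J$, and $\alpha_j^0(J)=0$
otherwise. Let $M^0_I(x)$ and $M^0$ be defined by \eqref{defM} with $\alpha_j^0$
in place of $\alpha_j$.

\begin{theorem}\label{thick}
For disjoint thick sets $S_1,S_2\subset\C^+$ the following are equivalent:
\begin{itemize}
\item[(a)] $(S_1,S_2)$ is a bs-pair in $\C^+$;
\item[(b)] the hyperbolic distance between $S_1$ and $S_2$ is positive, and
$M^0<\infty$;
\item[(c)] there is a smooth $X:\C^+\to[0,1]$, equal to $0$ near $S_1$ and to
$1$ near $S_2$, such that $|\nabla X|\Im z$ is bounded and $|\nabla X|\,dA$ is a
Carleson measure.
\end{itemize}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Thickness gives $\alpha_j\ge\frac\delta4\alpha_j^0$, so
$M^0<\infty$ by Theorem~\ref{main} and \eqref{merge}. Suppose $z_j\in S_j$,
$y=\Im z_1$, and $|z_1-z_2|=\varepsilon y$ with $\varepsilon<1/4$. If
$2\varepsilon y\le2^{-k}\le y/2$, then $B(z_1,2^{-k})\supset B(z_j,2^{-k-1})$.
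Hence $\theta_j(z_1,k)\ge\delta/2$ for $j=1,2$. Since $N<\infty$, the number of
such $k$ is bounded, and so $\varepsilon$ is bounded away from zero.

(b)$\Rightarrow$(c). By hyperbolic separation there is a smooth
$\eta:\C^+\to[0,1]$, equal to $0$ near $S_1$ and to $1$ near $S_2$, with
$|\nabla\eta|\Im z$ bounded. Apply Lemma~\ref{colour} to
$\alpha_1^0,\alpha_2^0$. Put $\mathcal E=\{J:\alpha^0_{\sigma(J)}(J)=1\}$ and
\[
X=\sum_{J\notin\mathcal E,\ \sigma(J)=1}\varphi_J
+\eta\sum_{J\in\mathcal E}\varphi_J
=1-\chi+\sum_{J\in\mathcal E}(\eta+\sigma(J)-2)\varphi_J .
\]
For $J\notin\mathcal E$ the support of $\varphi_J$ misses $S_{\sigma(J)}$. So
the first expression shows that $X=0$ near $S_1$ and $X=1$ near $S_2$. The second
shows that $|\nabla X|$ is at most a constant multiple of $\rho_0$.

(c)$\Rightarrow$(a). This is the argument of \cite{HNO}. By Lemma~\ref{jones}
there is a bounded $u$ with $\dbar u=f\dbar X$. Take $f_1=(1-X)f+u$ and
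$f_2=Xf-u$.
\end{proof}

\begin{corollary}
Let $S_1,S_2\subset\C^+$ be disjoint thick sets, and suppose that the length
$\mathcal H^1$ restricted to $S_1$ is a Carleson measure. Then $(S_1,S_2)$ is a
bs-pair in $\C^+$ if and only if the hyperbolic distance between $S_1$ and $S_2$
is positive.
\end{corollary}
\begin{proof}
By Painlev\'e's inequality $\gamma\le\mathcal H^1$, we have
$\frac\delta4\alpha_1^0(J)|J|\le\mathcal H^1(S_1\cap B_J)$. Since
$M_I^0(x)\le\sum_{x\in J\subset I}\alpha_1^0(J)$, the Carleson condition gives
$M^0<\infty$. Now apply Theorem~\ref{thick}.
\end{proof}

This contains statement (B) of the Introduction. As an example, let $g_1<g_2$ be
positive continuous functions on $(0,1]$ tending to zero at the origin, and let
$g_1$ be Lipschitz with constant $L$. \emph{Their graphs form a bs-pair in
$\C^+$ if and only if}
\[
\liminf_{x\to0}\frac{g_2(x)-g_1(x)}{g_1(x)}>0 .
\]
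Indeed, hyperbolic separation clearly implies this condition. Conversely, let
$g_2\ge(1+\mu)g_1$, $\mu>0$. If a point of the second graph lies within
$\varepsilon g_1(x)$ of $x+ig_1(x)$, then
$(1+\mu)(1-L\varepsilon)\le1+\varepsilon$, which bounds $\varepsilon$ from
below. In \cite{HNO} the equivalence was proved for
$g_1,g_2\in C^{1+\varepsilon}$.

The hypothesis on length cannot be omitted from the Corollary. Consider the
interlocking combs
\[
S_1=(-1+i(0,1])\cup\bigcup_{k\ge0}\bigl([-1,\tfrac12]+i4^{-k}\bigr),\qquad
S_2=(1+i(0,1])\cup\bigcup_{k\ge0}\bigl([-\tfrac12,1]+\tfrac i24^{-k}\bigr).
\]
They are connected and hyperbolically separated. But both meet $\frac34B_J$ for
every dyadic $J\subset[0,\frac12)$. So $M^0=\infty$, and they do not form a
bs-pair.

\subsection{Symmetric pairs}
Here is the situation of statement (C), turned through a right angle and with
arbitrary sets in place of chains of discs. Let $S_1$ be a relatively closed
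subset of $\C^+$ lying in an angle $\{0<\Re z<A\Im z\}$, and let $S_2$ be its
reflection in the imaginary axis. \emph{Then $(S_1,S_2)$ is a bs-pair in $\C^+$
if and only if}
\[
\Lambda:=\sup_{y>0}\ \sum_{2^{-k}<y}2^k\gamma\bigl(S_1\cap B(iy,2^{-k})\bigr)
<\infty .
\]
Indeed, only boundedly many discs $B_J$ of each size meet $S_1$, so $M<\infty$.
On the imaginary axis $\theta_1=\theta_2$, whence $\Lambda\le2N+1$. Now let
$z=x+iy$. One of the two sets misses $B(z,|x|)$. So, in any family of blocks
counted by $N(z)$, all but at most two consist of indices with
$|x|<2^{-k}<y/2$. For these indices $\theta_1(z,k)\le2\theta_1(iy,k-1)$. Thus
$N\le2\Lambda+2$, and Theorem~\ref{main} applies.

\subsection{Other domains}
In the whole plane, which was Poincar\'e's setting, only the interior condition
remains. The index $k$ in the definition of $N(z)$ now runs over all integers.

\begin{theorem}\label{plane}
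Closed sets $S_1,S_2\subset\C$ with finite intersection form a bs-pair in $\C$
if and only if $N<\infty$.
\end{theorem}
\begin{proof}
Necessity is Theorem~\ref{necN}. Let $N<\infty$, $Z=S_1\cap S_2$ and
$f\in H^\infty(\C\setminus S)$. In $\C\setminus Z$ write
$\dbar f=\tau_1+\tau_2$ with $\supp\tau_j\subset S_j$. Take
$\eta\in C_0^\infty(\C)$ equal to $1$ near the origin. For large $n$ the function
\[
\psi_n(z)=\eta(z/n)-\sum_{p\in Z}\eta(n(z-p))
\]
vanishes near $Z$. Put $u_j^n=\Ca(\psi_n\tau_j)$. By Lemma~\ref{vit} each
$u_j^n$ is bounded, and $u_1^n+u_2^n=\Ca(\psi_n\dbar f)$ is bounded uniformly in
$n$. Theorem~\ref{local}, applied to the disjoint sets $S_j\cap\supp\psi_n$,
bounds $d_{u_1^n}(0,2^m)$ uniformly in $n$ and $m$. Since $u_1^n$ tends to zero
at infinity, the maximum principle gives
$\|u_1^n\|_\infty\le2\sup_md_{u_1^n}(0,2^m)$. A weak-star limit point $f_1$ of
the sequence $(u_1^n)$ satisfies $\dbar f_1=\tau_1$ in $\C\setminus Z$. So $f_1$
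and $f-f_1$ form a bounded splitting.
\end{proof}

The bs-property is conformally invariant. So Theorems~\ref{main} and \ref{plane}
settle the problem for disjoint pairs in all simply connected domains. Finitely
connected domains reduce to these by localization, in the manner of \cite{HN}.
Let $E_1,\dots,E_m$ be the components of $\widehat\C\setminus O$. Leaving aside
the trivial case $S=O$, apply a M\"obius map to get $\infty\in O\setminus S$.
Choose disjoint compact neighbourhoods $U_i\subset\C$ of the $E_i$. \emph{A
disjoint pair $(S_1,S_2)$ is bs in $O$ if and only if
$(S_1\cap U_i,S_2\cap U_i)$ is bs in $\widehat\C\setminus E_i$ for each $i$.}

For the ``if'' part, take test functions $\psi_i$ supported in $U_i$ and equal
to $1$ near $E_i$, and extend $f$ by zero to $\C$. Each $\Ca(\psi_i\dbar f)$
splits by hypothesis. The singularities of $f-\sum\Ca(\psi_i\dbar f)$ lie in
disjoint compact subsets of $S_1$ and $S_2$, so this function splits by
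Lemma~\ref{vit}. For the ``only if'' part, let $F$ be bounded and analytic off
$E_i\cup(S\cap U_i)$. By Lemma~\ref{sub} it has a bounded splitting $f_1+f_2$ in
$O$ relative to the sets $S_j\cap U_i$. Take a test function $\psi$ equal to $1$
near $U_i$ and to $0$ near the other $U_l$. Then $F(\infty)+\Ca(\psi\dbar f_1)$
and $\Ca(\psi\dbar f_2)$ split $F$ in $\widehat\C\setminus E_i$.

Taking $O=G_1\cup G_2$ and $S_j=O\setminus G_j$, we thus have a criterion for
the equality
\[
H^\infty(G_1\cap G_2)=H^\infty(G_1)+H^\infty(G_2)
\]
for any two open sets whose union is a finitely connected domain. For general
infinitely connected $O$ we have only the necessary condition of
Theorem~\ref{necN}. That case is tied to the corona problem in $O$. Indeed, if
$g_1,g_2\in H^\infty(O)$, $|g_1|+|g_2|>2\delta$ and $S_j=\{|g_j|\le\delta\}$,
then a bounded splitting $1/(g_1g_2)=f_1+f_2$ yields functions
$g_jf_j\in H^\infty(O)$ with $g_2(g_1f_1)+g_1(g_2f_2)=1$.

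\end{document}
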